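\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\hw}{\widehat w}

\begin{document}

\title{Sample paths through a slow quench:\\ The Kibble--Zurek law for the stochastic Ginzburg--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A field driven through a symmetry-breaking transition at a small rate $\eps$ is left with topological defects, whose density Kibble and Zurek predicted to be a power of $\eps$. We prove this law for the nonlinear Ginzburg--Landau equation on $\R^d$ with $n\le d$ components and weak additive noise, which covers kinks, walls, vortices, strings and monopoles. Defects are created with density $(1+o(1))\,c\,(\eps/|\log\delta|)^{n/4}$, where $\delta$ is a reduced noise intensity and $c$ is explicit. They form at the zeros of a Gaussian field. We also compute the factor by which a weak external field reduces their density. On the line, with space--time white noise, we show that the domains survive until the end of the quench, which proves a formula of Lythe for the final density of kinks.
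\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 60H15, 82C26 (primary), 35Q56, 60G60 (secondary).}

\section{Introduction}

Kibble \cite{Ki} proposed that phase transitions in the early universe leave topological defects behind, and Zurek \cite{Zu} explained how their number should depend on the cooling rate. The mechanism has since been tested in liquid crystals, superfluids, ion crystals and cold gases (see \cite{dCZ} for a review).

The idea is simple. Near a continuous transition the relaxation time diverges, so that even a slowly cooled system falls out of equilibrium. Distant regions then break the symmetry independently, and defects appear where their choices do not match. If the control parameter moves at rate $\eps$, these regions should have size $\eps^{-\nu/(1+z\nu)}$, where $\nu$ and $z$ are critical exponents. The standard model is the stochastic Ginzburg--Landau equation
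\begin{equation}\label{i1}
\mathrm d\phi=\bigl[\Delta\phi+\eps s\,\phi-|\phi|^2\phi+H\bigr]\dd s+\sigma\dd W^{\lambda_0}_s,
\qquad \phi(-1/\eps)=0,
\end{equation}
for a field $\phi(s)\colon\R^d\to\R^n$ with $1\le n\le d$. Here $H\in\R^n$ is an external field. The noise is white in time and has a fixed correlation length $\sqrt{\lambda_0}$, which may vanish if $d=1$. Defects are zeros of $\phi$ and have codimension $n$. For weak noise one expects $\nu=1/2$ and $z=2$, and thus a density of order $\eps^{n/4}$.

The evidence for this law has been numerical and heuristic \cite{LZ,Ly1,ML}. Lythe \cite{Ly1,Ly2} derived a logarithmic correction, and the constant for $d=1$, from two hypotheses. The first is that the cubic term can be ignored until the field saturates. The second is that this term then freezes the pattern it finds. Under these hypotheses, counting defects amounts to counting Gaussian zeros, as in \cite{Ha}. More recently, Liu, Yang and Baggioli \cite{LYB} argued that a weak field $H$ suppresses defects exponentially, with a coefficient their argument does not determine.

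Rigorous results concern related situations. Slow passage through a pitchfork bifurcation is understood for one degree of freedom \cite{BG2}, and on a fixed torus \cite{BN}, where a single mode becomes unstable. For a sudden quench of a scalar field, Gaussian nodal domains were obtained for Kac dynamics in \cite{DOPT}, and by Hairer, L\^e and Rosati \cite{HLR} for the noiseless Allen--Cahn equation with random initial data. The latter work is the closest to ours. It describes the field away from its zeros, and does not count them. Kowalczyk and Lamy \cite{KL} proved that the nondegenerate zeros of a fixed initial condition are conserved during the initial stage of the deterministic flow, for $d=n=2$. We know of no earlier proof of the Kibble--Zurek law for~\eqref{i1}, in any dimension.

Here we give such a proof, in infinite volume. Let $\delta=\sigma\eps^{(d-4)/8}$. Assume that $\sigma\ll\eps^{3/8}$ if $d=1$, and that $\sigma\le\eps^{\theta}$ for some $\theta>1/4$ if $d\ge2$. As $\eps\to0$, we obtain the following picture.
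\begin{itemize}
\item The field saturates at a time $s\sim\sqrt{2|\log\delta|/\eps}$. It is then an explicit function of a Gaussian field with correlation length $2(2|\log\delta|/\eps)^{1/4}$ (Theorem~\ref{t_onset}).
\item For $H=0$, the mean density of the defects which are created is
\begin{equation}\label{i2}
(1+o(1))\,\frac{|\mathbb S^{d-n}|}{2^n|\mathbb S^{d}|}\Bigl(\frac{\eps}{2|\log\delta|}\Bigr)^{n/4},
\end{equation}
where $|\mathbb S^k|$ is the area of the unit $k$-sphere. Defects are counted at a resolution finer than their cores. A weak field $H$ multiplies~\eqref{i2} by an explicit factor (Theorem~\ref{t_density}).
\item The pattern then stays frozen for a time equal to the square of its correlation length, up to a logarithmic factor (Theorem~\ref{t_freeze}).
\item For $d=1$, $H=0$, white noise and $\sigma\le\eps^{3/8}|\log\eps|^{-2}$, it stays frozen until the quench ends at $s=1/\eps$. Formula~\eqref{i2} then gives the final density of kinks, counted on a grid much finer than the domains (Theorem~\ref{t_final}).
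\end{itemize}
All these results are for weak noise. At fixed $\sigma$ in dimensions two and three, non-classical exponents are expected, and we do not address that regime.

Our method comes from the work of Berglund and Gentz on stochastic resonance \cite{BG1}. Their key observation is that a nonlinear term of the right \emph{sign} lets one dominate each path by a solution of the linearized equation, even when that term is not small. They combine this with a reflection symmetry, and with restarts on time intervals over which the linearization has a prescribed integral. We use all three devices. Domination, applied to the derivative with respect to the noise, gives Lythe's first hypothesis. Domination by the linear flow of the distance to a solution with $n$ mirror symmetries shows that each Gaussian zero produces exactly one defect. This replaces the order-preserving property, which fails for $n\ge2$. Restarts control the kinks over very long times.

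Section~\ref{s_res} states the results. Section~\ref{s_gen} proves those valid in every dimension, and Section~\ref{s_one} treats the line.

\section{Results}\label{s_res}

\subsection{Preliminaries}

Let $G_t(x)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$, let $P_t$ be convolution with $G_t$, and put $F(u)=|u|^2u$. The noise in~\eqref{i1} is $W^{\lambda_0}=P_{\lambda_0/2}W$, where $W$ is a two-sided cylindrical Wiener process on $L^2(\R^d,\R^n)$. Multiplying time by $\eps^{1/2}$, space by $\eps^{1/4}$ and the field by $\eps^{-1/4}$ gives
\begin{equation}\label{SPDE}
\mathrm du=\bigl[\Delta u+tu-F(u)+h\bigr]\dd t+\delta P_{\lambda/2}\dd W_t,\qquad u(t_0)=0,
\end{equation}
with $h=H\eps^{-3/4}$, $\lambda=\lambda_0\sqrt\eps$ and $t_0=-\eps^{-1/2}$. Solutions are understood to be continuous and of polynomial growth in $x$, locally uniformly in $t$. Existence is standard for a monotone drift (cf.~\cite{Iw}), and uniqueness follows from Lemma~\ref{l_comp}.

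We define the saturation time $T$ as the largest root of the first equation below, and the length $\xi$ by the second:
\begin{equation}\label{defT}
\sqrt\pi\,\delta^2\e^{T^2}=T(8\pi T)^{d/2},\qquad \xi=2\sqrt T.
\end{equation}
Thus $T\sim\sqrt{2|\log\delta|}$. All limits are taken as $\delta\to0$, and $\cO(T^{-\infty})$ means $\cO(T^{-k})$ for every $k$. The other parameters may depend on $\delta$, subject to three hypotheses.
\begin{itemize}
\item {\it Early start:} $t_0\to-\infty$.
\item {\it Weak noise:} $\lambda\in[0,1]$ and $\gamma=\cO(T^{-\infty})$, where $\gamma=\delta$ if $d=1$, while $\lambda>0$ and $\gamma=\delta\lambda^{(2-d)/4}\log(2/\lambda)$ if $d\ge2$.
\item {\it Weak field:} $\sqrt{2\pi/T}\,\e^{T^2/2}h$ converges to some $m\in\R^n$.
\end{itemize}
For $d=1$ the bound on $\gamma$ is automatic. For $d\ge2$, $\gamma$ is of order $\sigma\eps^{-1/4}|\log\eps|$ in the setting of~\eqref{i1}, so the regimes of the introduction are covered.

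Constants $c,C>0$ do not depend on $\delta$. We write $\|\cdot\|_p$ for the norm of $L^p(\fP)$, and $\cH$ for $(d-n)$-dimensional Hausdorff measure. Besides the maximum principle and interior estimates for parabolic equations, we use the following Gaussian facts.
\begin{itemize}
\item A functional $X\in L^p(\fP)$ of $W$ which is Lipschitz along the Cameron--Martin space has a Malliavin derivative $DX$ \cite{Bo}. For $p\ge2$ and any Malliavin differentiable $X$, one has $\|X-\E X\|_p\le C_p\bigl\|\|DX\|_{L^2}\bigr\|_p$ (Poincar\'e inequality, \cite{Pi}).
\item Let $\Psi\colon\R^d\to\R^n$ be a smooth stationary Gaussian field such that $\Psi(0)$ has a density $p_\Psi$ and is independent of $\nabla\Psi(0)$. Almost surely $\nabla\Psi$ has rank $n$ at all zeros. The mean $\cH$-measure of the zeros per unit volume is $p_\Psi(0)\,\E\det(\nabla\Psi\nabla\Psi^{\top})^{1/2}$ (Kac--Rice formula, \cite[Chapter~6]{AW}).
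\end{itemize}

\subsection{General case}

Let $\psi\colon\R^d\to\R^n$ have independent centred Gaussian components with covariance $\e^{-|x-x'|^2/2}$.

\begin{theorem}[Escape from the symmetric state]\label{t_onset}
There is a smooth stationary Gaussian field $\Psi$, defined in~\eqref{Psi} as an affine function of the noise, which converges in law to $\psi+m$ in $C^2_{\rm loc}$. For every $R>0$,
\begin{equation}
\sup_{|x|\le R,\ |r|\le\frac12\log T}\ \biggl|\frac{u(T+r/T,\xi x)}{\sqrt T}-\frac{\Psi(x)}{\sqrt{\e^{-2r}+|\Psi(x)|^2}}\biggr|\to0
\qquad\text{in probability.}
\end{equation}
\end{theorem}

The proof is in Subsections~\ref{ss_lin} and~\ref{ss_sat}. The limiting profile is the one found in \cite{HLR} for a sudden scalar quench. Note that near time $T$ the relaxation time is $1/T$, and a defect core has equilibrium width $1/\sqrt T$.

Uniform convergence gives no upper bound on the number of zeros. In fact, with white noise even a single kink has a rough zero set, so a resolution must be fixed. We proceed as in simulations. Cut each cell of the lattice $(b/\sqrt T)\mathbb Z^d$ into $d!$ simplices in the standard way, and interpolate $u(t)$ affinely on each. Let $\cD_b(t)$ be the union of the zero sets of those affine pieces which have rank $n$. The \emph{defect density} is
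\begin{equation}
\rho_b(t)=\frac{\E\,\cH(\cD_b(t)\cap\cQ)}{|\cQ|},
\end{equation}
where $\cQ$ is any half-open cube made of cells. By the ergodic theorem, it is also the almost sure density in infinite volume. For $b\ll1$ the grid resolves the cores.

\begin{theorem}[Kibble--Zurek law]\label{t_density}
Let $0<\kappa<1$, and let $b=T^{-o(1)}$ satisfy $b\le(\log T)^{-d-6}$. Then
\begin{equation}\label{KZ}
\rho_b(T+r/T)=(1+o(1))\,\frac{|\mathbb S^{d-n}|}{|\mathbb S^d|}\,\e^{-|m|^2/2}\,\xi^{-n},
\end{equation}
uniformly for $0\le r\le(2-\kappa)\log T$.
\end{theorem}

This is proved in Subsection~\ref{ss_count}. By Theorem~\ref{t_onset}, the unsaturated region around a zero shrinks like $\e^{-r}\xi$, which equals the core width for $r\simeq\log T$. The time interval in~\eqref{KZ} thus extends beyond the formation of the cores, by a diverging number of relaxation times.

In the original units, \eqref{KZ} with $m=0$ is~\eqref{i2}. The ratio of areas equals $1/\pi$ for kinks, $1/2\pi$ for planar vortices and $1/\pi$ for strings in space. By~\eqref{defT}, the effect of the external field is
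\begin{equation}
\e^{-|m|^2/2}=(1+o(1))\exp\Bigl\{-\sqrt\pi\,(8\pi T)^{d/2}\,\frac{|H|^2}{\sigma^2}\,\eps^{-(d+2)/4}\Bigr\}.
\end{equation}
In the range where the exponent is bounded, this confirms the power of $\eps$ predicted in \cite{LYB}. It also shows that the coefficient left open there grows like $|\log\delta|^{d/4}$.

\begin{theorem}[Freezing regime]\label{t_freeze}
Let $R,\eta>0$, and let $r_\delta\to\infty$ arbitrarily slowly. Then
\begin{equation}
\sup\biggl|\frac{u(t,\xi x)}{\sqrt t}-\frac{\Psi(x)}{|\Psi(x)|}\biggr|\to0\qquad\text{in probability,}
\end{equation}
where the supremum is over $r_\delta/T\le t-T\le T/(\log T)^2$ and all $|x|\le R$ with $|\Psi(x)|\ge\eta$.
\end{theorem}

See Subsection~\ref{ss_freeze} for the proof. During this interval no zero of $u$ appears away from the zeros of $\Psi$. None of the latter loses its defect either, since $\Psi/|\Psi|$ has degree $\pm1$ on a small sphere linking the zero set. For $n<d$ one expects curvature to move the defects once $t-T$ is of order $\xi^2=4T$, as in \cite{HLR}.

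\subsection{One-dimensional case}

On the line there is no curvature, and freezing lasts far longer.

\begin{theorem}[Final density of kinks]\label{t_final}
Let $d=n=1$ and $\lambda=h=0$. For every $x$,
\begin{equation}\label{sign}
\fP\bigl\{u(t,\xi x)\Psi(x)>0\ \ \forall t\in[T,\e^{1/\sqrt\delta}]\bigr\}\ge1-C\,\frac{(\log T)^3}{T}.
\end{equation}
If $(\log T)^3\ll b\ll T$, then $\rho_b(t)=(1+o(1))/(\pi\xi)$ uniformly for $t\in[T,\e^{1/\sqrt\delta}]$.
\end{theorem}

Section~\ref{s_one} contains the proof. The grid is coarser here than in Theorem~\ref{t_density}: it resolves the domains, but not the cores. The end of the quench, $t=\eps^{-1/2}$, belongs to the time interval as soon as $\delta\le|\log\eps|^{-2}$. The final density in the original units is then
\begin{equation}
(1+o(1))\,\frac1{2\pi}\Bigl(\frac{\eps}{2|\log(\sigma\eps^{-3/8})|}\Bigr)^{1/4}.
\end{equation}
This is Lythe's formula \cite[(0.27)]{Ly2}, which counts upcrossings and is therefore half as large. His formula has $\log\sigma$ in place of $\log\delta$. The two agree to leading order when $\sigma$ is smaller than every power of $\eps$.

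\section{General case}\label{s_gen}

The following lemma is the vector analogue of the comparison lemma of \cite{BG1}. A scalar version is also used in \cite{HLR}.

\begin{lemma}\label{l_comp}
Let $u_1,u_2,g$ be continuous and of polynomial growth. Assume that $\zeta=u_1-u_2$ satisfies
$\partial_t\zeta=\Delta\zeta+a(t)\zeta-F(u_1)+F(u_2)+g$. Then
\begin{equation}\label{kato}
\partial_t|\zeta|\le\Delta|\zeta|+a(t)|\zeta|-\tfrac14|\zeta|^3+|g|
\end{equation}
in the sense of distributions. With $\alpha(t,s)=\int_s^ta$, it follows that
\begin{equation}\label{dom}
|\zeta(t)|\le\e^{\alpha(t,s)}P_{t-s}|\zeta(s)|+\int_s^t\e^{\alpha(t,s')}P_{t-s'}|g(s')|\dd s'.
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
\zeta\cdot[F(u_1)-F(u_2)]=\tfrac12(|u_1|^2+|u_2|^2)|\zeta|^2+\tfrac12(|u_1|^2-|u_2|^2)^2\ge\tfrac14|\zeta|^4.
\]
Since $\zeta\in W^{2,1}_{p,\rm loc}$, we may apply the chain rule to the convex function $(|\zeta|^2+\eta^2)^{1/2}$. Letting $\eta\to0$ gives~\eqref{kato}, and~\eqref{dom} follows by the maximum principle.
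\end{proof}

\subsection{The linear regime}\label{ss_lin}

Let $Z$ be the stationary solution of $\mathrm dZ=(\Delta-1)Z\dd t+\delta P_{\lambda/2}\dd W_t$. For all $p$, $t$ and $x$,
\begin{equation}\label{Z}
\Bigl\|\sup_{[t,t+1]\times B(x,1)}|Z|\Bigr\|_p\le C_p\gamma .
\end{equation}
This follows from Dudley's entropy bound. Indeed, for $d=1$ the field $Z/\delta$ is bounded and $\frac14$-H\"older in $L^2(\fP)$, uniformly in $\lambda$. For $d\ge2$ its variance is at most $C\lambda^{1-d/2}\log(2/\lambda)$, and its H\"older constant is polynomial in $1/\lambda$.

Throughout the proofs we set
\begin{equation}
L=2T,\qquad \Lambda=\log L,\qquad K=d+3,\qquad r_0=-K\Lambda,\qquad t_1=T+r_0/T.
\end{equation}
We pass to \emph{core units} $t=T+r/T$, $x=y/\sqrt T$, in which $\xi$ becomes $L$. Define $w$ and $z$ by $u-Z=\sqrt T\,w(r,y)$ and $Z=\sqrt T\,z(r,y)$. Then
\begin{equation}\label{w}
\partial_rw=\Delta w+a(r)w-F(w)+f,\qquad a(r)=1+r/T^2,
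\end{equation}
where $f=F(w)-F(w+z)+(a+1/T)z+T^{-3/2}h$.

The field $\Psi$ is defined by
\begin{equation}\label{Psi}
\sqrt T\e^{r_0}\Psi(\cdot/\xi)=h\int_{t_0}^{t_1}\e^{(t_1^2-s^2)/2}\dd s+\delta\int_{t_0}^{T/2}\e^{(t_1^2-s^2)/2}P_{t_1-s+\lambda/2}\dd W_s.
\end{equation}
Its mean tends to $m$. By~\eqref{defT}, its components are independent with covariance
\begin{equation}\label{cov}
\frac{\e^{r_0^2/T^2}}{\sqrt\pi}\int_{t_0}^{T/2}\e^{-s^2}\theta_s^{-d/2}\e^{-|x-x'|^2/2\theta_s}\dd s,
\qquad\theta_s=\frac{2(t_1-s)+\lambda}{2T}\ge\frac13.
\end{equation}
This converges to $\e^{-|x-x'|^2/2}$ uniformly, with all derivatives. Hence $\Psi\to\psi+m$ in law in $C^2_{\rm loc}$. Moreover, $\nabla\Psi(x)$ is independent of $\Psi(x)$ and has i.i.d.\ centred entries whose variance tends to $1$.

\begin{prop}\label{p_lin}
Let $\omega(y)=(1+|y|^2/L^4)^{1/2}$. There is an event $\Omega_0$ of probability $1-\cO(L^{-\infty})$ on which, for all $y\in\R^d$ and $r_0\le r\le T^2$,
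\begin{gather}
(|\Psi|+|\nabla\Psi|+|\nabla^2\Psi|)(y/L)\le\tfrac12\Lambda\,\omega(y),\label{g1}\\
|w(r_0,y)-\e^{r_0}\Psi(y/L)|\le\e^{r_0}L^{-2}\omega(y),\label{g2}\\
|z|\le L^{-K-10}\omega,\qquad|w|\le4\omega,\qquad|f|\le CL^{-K-10}\omega^3.\label{g3}
\end{gather}
\end{prop}
\begin{proof}
1. Let $U$ solve~\eqref{SPDE} without the term $F$. The norm of its mean and its kernel with respect to $W$ are
\[
\eta(t)=|h|\int_{t_0}^t\e^{(t^2-s^2)/2}\dd s,\qquad
k_{t,x}(s,x')=\delta\e^{(t^2-s^2)/2}G_{t-s+\lambda/2}(x-x')1_{\{t_0\le s\le t\}}.
\]
Let $t\le t_1$. In $\|k_{t,x}\|_{L^2}^2=\delta^2\int_{t_0}^t\e^{t^2-s^2}G_{2(t-s)+\lambda}(0)\dd s$, the times $s\ge t-1/T$ contribute at most $C\gamma^2$, and the others at most $C\delta^2T^{d/2}\e^{t_1^2}$. By~\eqref{defT} and the hypotheses,
\begin{equation}\label{mu}
\|k_{t,x}\|_{L^2}+\eta(t)\le C\mu,\qquad\text{where }\mu=T^{(d+1)/2}\e^{r_0}.
\end{equation}
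For $t\in[t_1-1/T,t_1]$, inserting a factor $t-s$ in $k_{t,x}$ and in the integral defining $\eta$ multiplies this bound by at most $CT$.

2. Shift the white noise by a test function $g$. By~\eqref{dom}, $u(t,x)$ changes by at most $\int k_{t,x}|g|$. It also has all moments, as one sees by applying~\eqref{dom} to $u-U$. So it is Malliavin differentiable, with $|Du(t,x)|\le Ck_{t,x}$ almost everywhere. (Such bounds are known for Allen--Cahn equations; see for instance \cite{CD}.)

Let $u^0$ be the solution for $h=0$. Its law is invariant under $u^0\mapsto-u^0$, and $|u-u^0|\le\eta(t)$ by~\eqref{dom}. With the Poincar\'e inequality, we get for $t\le t_1$
\begin{equation}\label{mom}
\|u(t,x)\|_p\le C_p\mu,\qquad|\E F(u(t,x))|\le C\mu^2\eta(t).
\end{equation}

3. We differentiate the identity
\begin{equation}\label{duh}
(u-U)(t)=-\int_{t_0}^t\e^{(t^2-s^2)/2}P_{t-s}F(u(s))\dd s.
\end{equation}
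The chain rule, \eqref{mom} and the semigroup property give
\[
\|D_{s,x'}(u-U)(t,x)\|_p\le C_p\mu^2(t-s)k_{t,x}(s,x').
\]
We bound the fluctuation of~\eqref{duh} by the Poincar\'e and Minkowski inequalities, and its mean by~\eqref{mom}. This yields $\|(u-U)(t,x)\|_p\le C_pT\mu^3$ for $t\in[t_1-1/T,t_1]$. Restarting~\eqref{duh} at $t_1-1/T$ and using $\|\nabla G_s\|_{L^1}\le C/\sqrt s$, we also find $\|\nabla(u-U)(t_1,x)\|_p\le C_pT^{3/2}\mu^3$. Our choice of $K$ ensures that $T^{3/2}\mu^3\le\e^{r_0}L^{-3}$.

4. The difference between $(U-Z)(t_1)$ and~\eqref{Psi} is $\delta\int_{-\infty}^{t_1}c(s)P_{t_1-s+\lambda/2}\dd W_s$, where
\[
c(s)=1_{\{s>T/2\}}\e^{(t_1^2-s^2)/2}-\e^{s-t_1}.
\]
We have $|c(s)|\le CT(t_1-s)$ for $s\ge t_1-1/T$. So this Gaussian field and its gradient have variance at most $CT^2\gamma^2+C\delta^2T^{d+2}\e^{3T^2/4}=\cO(L^{-\infty})$.

By Step~3 and Morrey's inequality, the supremum of the left-hand side of~\eqref{g2} over any unit cube has $L^p$-norm at most $C_p\e^{r_0}L^{-3}$. Markov's inequality, summed over the cubes, shows that~\eqref{g2} fails with probability at most $C_pL^{2d-p}$ for every $p>d$. The bound on $z$ follows in the same way from~\eqref{Z}, and~\eqref{g1} from Gaussian tail bounds.

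5. On these events $|w(r_0)|\le\omega$. Applying~\eqref{kato} with $u_1=w+z$ and $u_2=z$ gives $\partial_r|w|\le\Delta|w|+2|w|-\frac14|w|^3+\omega^3$. As $4\omega$ is a supersolution, $|w|\le4\omega$. The bound on $f$ follows.
\end{proof}

\subsection{The saturation regime}\label{ss_sat}

In this subsection we work on $\Omega_0$, and all arguments are deterministic. Points $y_*$ are taken in the ball $|y_*|\le L^2/2$. Near such points, $\Psi(\cdot/L)$ and $(\nabla\Psi)(\cdot/L)$ are $(\Lambda/L)$-Lipschitz.

We compare $w$ with \emph{model solutions} $\bw$. These are bounded solutions of~\eqref{w} with $f=0$, such that $|\bw(r_0)|\le\beta\e^{r_0}$ for some $\beta\le2\Lambda$. Each component of $\bw$ solves the scalar linear equation
\begin{equation}\label{scal}
\partial_r\Theta=\Delta\Theta+V\Theta,\qquad V=a-|\bw|^2.
\end{equation}

\begin{lemma}\label{l_model}
The following holds for $r_0\le r\le2\Lambda$.
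\begin{enumerate}
\item[(a)] $V\ge0$ and $|\bw|\le C(1\wedge\beta\e^r)$.
\item[(b)] A bounded solution of~\eqref{scal} with $\Theta(r_0)\ge0$ satisfies
\[
\Theta(r)\ge c\,(\e^r\wedge\beta^{-1})\,\e^{-r_0}P_{r-r_0}\Theta(r_0).
\]
The same holds on $\{y_i\ge0\}$ if $\Theta$ is odd in $y_i$ and $\Theta(r_0)\ge0$ there.
\item[(c)] Assume that $|\bw(r_0)-\e^{r_0}\Psi(\cdot/L)|\le\vartheta\e^{r_0}$ on $B(y_*,\Lambda^2)$, with $\vartheta\ge L^{-2}$. Then $|w-\bw|+|\nabla(w-\bw)|+|z|\le C\vartheta\e^r$ on $B(y_*,1)$ for $r\ge-\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\int_{r_0}^ra=r-r_0+o(1)$. We have $\partial_r|\bw|^2\le\Delta|\bw|^2+2V|\bw|^2$, and $a$ increases, so $|\bw|^2\le a$. The other bound in (a) is~\eqref{dom} with $u_2=0$.

For (b), bound $V$ from below by $a-C\beta^2\e^{2r}$ up to time $\log(1/\beta)$, and by $0$ afterwards. This lower bound does not depend on $y$, and the claim follows from the maximum principle in $\R^d$ or in the half-space.

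For (c), apply~\eqref{dom} to $w-\bw$ at points of $B(y_*,2)$, using \eqref{g1}--\eqref{g3}. Since $r-r_0\le C\Lambda$, the initial values outside $B(y_*,\Lambda^2)$ contribute at most $\e^r\e^{-c\Lambda^3}$. The gradient is bounded by the interior estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_onset}]
Let $y_*=Lx$, and let $\bw$ be constant in space with $\bw(r_0)=\e^{r_0}\Psi(x)$. Solving the Bernoulli equation gives
\[
\bw(r)=\frac{E(r)\Psi(x)}{\bigl(1+2|\Psi(x)|^2\int_{r_0}^rE^2\bigr)^{1/2}},\qquad
E(r)=\exp\Bigl\{r_0+\int_{r_0}^ra\Bigr\}=(1+o(1))\e^r.
\]
Part (c) applies with $\vartheta=\Lambda^3/L$, and $\vartheta\e^r\to0$ for $r\le\Lambda/2$.
\end{proof}

We first use the lemma away from the zeros of $\Psi$.

\begin{lemma}\label{l_far}
Let $\Psi(y_*/L)=q\mathbf e$ with $|\mathbf e|=1$ and $q\ge2\Lambda^3/L$. Then $\mathbf e\cdot(w+z)>0$ on $B(y_*,1)$ for $0\le r\le(2-\kappa)\Lambda$. If $M\in[1,\Lambda]$ bounds $|\nabla\Psi|(\cdot/L)$ on $B(y_*,\Lambda^2)$, then at $y_*$, for $0\le r\le2\Lambda$,
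\begin{gather}
|\nabla w|\le C\Bigl(\frac M{Lq}+\frac{\e^r}{L^2}\Bigr),\qquad
\bigl|w-|w|\mathbf e\bigr|\le C\Bigl(\frac{M\Lambda^2}{Lq}+\frac{\e^r}{L^2}\Bigr),\label{far1}\\
\bigl|a-|w|^2\bigr|\le C\Bigl(\frac{\e^{-r}}q+\frac{M^2}{L^2q^2}+\frac{\e^r}{L^2}\Bigr).\label{far2}
\end{gather}
\end{lemma}
\begin{proof}
Take $\bw(r_0,y)=\e^{r_0}\Psi(\tilde y/L)$, where $\tilde y$ is the point of $\overline B(y_*,\Lambda^2)$ closest to $y$. Then $|\e^{-r_0}\bw(r_0)-q\mathbf e|\le M\Lambda^2/L\le q/2$. Lemma~\ref{l_model} applies with $\beta=2q$ and $\vartheta=L^{-2}$. It gives $\mathbf e\cdot\bw\ge c(1\wedge q\e^r)$ everywhere. For $r\le(2-\kappa)\Lambda$ we have $\e^rL^{-2}\le L^{-\kappa}(1\wedge q\e^r)$, which proves the first claim.

The components of $\bw$ orthogonal to $\mathbf e$ solve~\eqref{scal}. The functions $|\partial_j\bw|$ are subsolutions, because $\partial_j\bw$ solves~\eqref{scal} with the additional term $-2(\bw\cdot\partial_j\bw)\bw$. Comparing both with multiples of $\mathbf e\cdot\bw$, we see that they are $\cO(M\Lambda^2/Lq)$ and $\cO(M/Lq)$, respectively. Next,
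\[
\partial_rV=\Delta V-2|\bw|^2V+2|\nabla\bw|^2+T^{-2},
\]
and the last two terms are small. From time $\log(1/q)$ on we have $|\bw|^2\ge c$. A bounded time later $V\le1/4$, and thus $2|\bw|^2\ge1$. Hence $V\le C(\e^{-r}/q+(M/Lq)^2+L^{-2})$. Part (c) transfers these bounds to $w$.
\end{proof}

Near a zero we use a model solution with mirror symmetries. Let $\varsigma(y)$ be the smallest of the $n$ singular values of $(\nabla\Psi)(y/L)$. Suppose that $\varsigma(y_*)>0$. After an isometry of $\R^d$ and an orthogonal change of basis in $\R^n$, the first-order Taylor polynomial of $\Psi(\cdot/L)$ at $y_*$ is
\begin{equation}\label{svd}
L^{-1}(\varsigma_1y_1,\dots,\varsigma_ny_n),\qquad\varsigma(y_*)\le\varsigma_i\le\Lambda.
\end{equation}
These changes of coordinates preserve $\Delta$ and $F$.

\begin{lemma}\label{l_near}
Let $|\Psi(y_*/L)|\le2\Lambda^3/L$ and $\varsigma(y_*)>0$. In the coordinates~\eqref{svd}, there is a model solution such that $\bw_i$ is odd in $y_i$ for each $i$, and
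\begin{equation}\label{near}
y_i\bw_i\ge c\,\varsigma(y_*)\,\nu\,y_i^2,\qquad|\nabla^2\bw|\le C\Lambda^3\nu,\qquad|w+z-\bw|\le C\Lambda^8L^{-\kappa}\nu
\end{equation}
on $B(y_*,1)$ for $0\le r\le(2-\kappa)\Lambda$. Here $\nu=(\e^r/L)\wedge\Lambda^{-3}$.
\end{lemma}
\begin{proof}
Let $\chi$ be the identity truncated at $\pm6\Lambda^3$, and take $\bw_i(r_0,y)=\e^{r_0}L^{-1}\chi(\varsigma_iy_i)$. Thus $\beta=6\sqrt n\Lambda^3/L$. By uniqueness, $\bw_i$ remains odd in $y_i$ and even in the other variables.

On $B(y_*,\Lambda^2)$ we have $|\varsigma_iy_i|\le3\Lambda^3$, so the truncation is inactive. By Taylor's formula, part (c) of Lemma~\ref{l_model} applies with $\vartheta=\Lambda^5L^{-2}$. Since $\vartheta\e^r\le\Lambda^8L^{-\kappa}\nu$, the third bound follows. The second follows from part (a) and Schauder estimates.

Finally, $\varsigma_i\sqrt{r-r_0}\ll\Lambda^3$. Hence the odd function $P_{r-r_0}[\chi(\varsigma_i\,\cdot)]$ has derivative at least $\varsigma_i/2$ wherever $|\varsigma_iy_i|\le3\Lambda^3$. Part (b), in the half-space $\{y_i\ge0\}$, gives the first bound.
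\end{proof}

\subsection{Counting the defects}\label{ss_count}

Fix $r\in[0,(2-\kappa)\Lambda]$. In core units the grid has mesh $b$. Let $I$ be the interpolant of $w+z$, let $\cD$ be the defect set, and let $\Sigma=\{y\colon\Psi(y/L)=0\}$. Put
\[
\varsigma_0=\Lambda^{-d-1},\qquad\varrho=\Lambda^{-d-5},
\]
so that $b=o(\varrho)$. Let $v_\varrho$ be the volume of a $(d-n)$-dimensional ball of radius $\varrho$, with $v_\varrho=1$ if $d=n$.

\begin{lemma}\label{l_graph}
On $\Omega_0$, the following holds uniformly in $r$ and in $|y_*|\le L^2/2$.
\begin{enumerate}
\item[(a)] If $y_*\in\cD$, then $|\Psi(y_*/L)|\le2\Lambda^3/L$.
\item[(b)] If $y_*\in\cD$ and $\varsigma(y_*)\ge L^{-\kappa/2}$, then $|\Psi(y_*/L)|\le Cb\Lambda/L$.
\item[(c)] If $y_*\in\cD\cup\Sigma$ and $\varsigma(y_*)\ge\varsigma_0/2$, then $\cD\cap B(y_*,\varrho)$ and $\Sigma\cap B(y_*,\varrho)$ both have measure $(1+o(1))v_\varrho$.
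\end{enumerate}
\end{lemma}
\begin{proof}
If (a) failed, Lemma~\ref{l_far} would give $\mathbf e\cdot I(y_*)>0$.

For (b), use the coordinates~\eqref{svd}, and write $y=(y',y'')\in\R^n\times\R^{d-n}$. Since $L^{-\kappa/2}b\gg\Lambda^8L^{-\kappa}$, \eqref{near} shows that $w_i+z_i$ has the sign of $y_i$ at points of $B(y_*,1)$ with $|y_i|\ge b$. A simplex on which $I$ vanishes at $y_*$ must therefore meet each slab $\{|y_i|<b\}$. Thus $|y_*'|\le Cb$, and (b) follows from~\eqref{svd}.

In (c) we again have $|y_*'|\le Cb$, and we may assume that $y_*''=0$. Since $\bw_i$ vanishes on $\{y_i=0\}$, we have $\bw(0)=0$ and $\nabla\bw(0)=(A,0)$ with a diagonal matrix $A$. By~\eqref{near}, its entries are at least $c\varsigma_0\nu$. On the cylinder $\{|y'|,|y''|\le2\varrho\}$, the other two bounds in~\eqref{near} give
\begin{gather*}
|\nabla I-(A,0)|\le C\nu\bigl(\Lambda^3\varrho+\Lambda^8L^{-\kappa}/b\bigr)\le C\varsigma_0\nu/\Lambda,\\
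|I(0)|\le C\nu\bigl(\Lambda^3b^2+\Lambda^8L^{-\kappa}\bigr)=o(\varsigma_0\nu\varrho).
\end{gather*}
So $\nabla I$ has rank $n$ there. The map $y\mapsto y'-A^{-1}I(y)$ has Lipschitz constant $o(1)$ and size $o(\varrho)$. By the contraction principle, the zeros of $I$ in the cylinder form a graph over $\{|y''|\le2\varrho\}$, of height $o(\varrho)$ and Lipschitz constant $o(1)$. This proves the claim for $\cD$. The same argument applies to $\Psi(\cdot/L)$ with $A=L^{-1}\mathrm{diag}(\varsigma_i)$, as its second derivatives are at most $\Lambda/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_density}]
Let $\cQ$ be a cube of cells centred at $0$, of side $L+\cO(1)$. Let $\cQ^\pm$ be obtained by moving its faces outwards or inwards by $1$. Write $c_*=\e^{-|m|^2/2}|\mathbb S^{d-n}|/|\mathbb S^d|$. We must show that $\E\cH(\cD\cap\cQ)=(c_*+o(1))L^{d-n}$.

For a standard Gaussian $n\times d$ matrix $N$, the variable $\det(NN^\top)^{1/2}$ is a product of independent chi variables with $d,\dots,d-n+1$ degrees of freedom. Its mean is $(2\pi)^{n/2}|\mathbb S^{d-n}|/|\mathbb S^d|$. By the Kac--Rice formula, the zeros of $\psi+m$ have density $c_*$, and
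\begin{equation}\label{KR}
\E\cH(\Sigma\cap\cQ^+)=(c_*+o(1))L^{d-n}.
\end{equation}

1. {\it Nondegenerate zeros.} On $\Omega_0$, consider the pairs in $\cD\times\Sigma$ at distance less than $\varrho$ whose first point lies in $\cQ\cap\{\varsigma\ge\varsigma_0\}$. The second point then lies in $\cQ^+\cap\{\varsigma\ge\varsigma_0/2\}$. We compute the $\cH\otimes\cH$-measure of these pairs in both orders, using Lemma~\ref{l_graph}(c), and then exchange the roles of $\cD$ and $\Sigma$. This gives
\begin{align}
\cH(\cD\cap\cQ\cap\{\varsigma\ge\varsigma_0\})&\le(1+o(1))\,\cH(\Sigma\cap\cQ^+),\label{up}\\
\cH(\Sigma\cap\cQ^-\cap\{\varsigma\ge\varsigma_0\})&\le(1+o(1))\,\cH(\cD\cap\cQ).\label{low}
\end{align}

2. {\it Lower bound.} Let $X$ be $L^{n-d}$ times the left-hand side of~\eqref{low}. It is a function of $\Psi$ alone. Realize the convergence $\Psi\to\psi+m$ almost surely. The zeros of the limit are nondegenerate, so by the implicit function theorem $\liminf X$ is at least their measure in the open unit cube. By Fatou's lemma, $\liminf\E[X\wedge k]$ is at least $c_*-o(1)$ as $k\to\infty$. As $\fP(\Omega_0)\to1$, we get $\liminf\E[X1_{\Omega_0}]\ge c_*$.

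3. {\it Upper bound.} By~\eqref{KR} and~\eqref{up}, it remains to treat the complement of $\Omega_0$ and the defects with $\varsigma<\varsigma_0$. Each simplex contributes at most $Cb^{-n}$ times its volume. So the complement of $\Omega_0$ contributes $\cO(L^{-\infty})$ to the expectation. On $\Omega_0$, parts (a) and (b) of Lemma~\ref{l_graph} show that a simplex containing a point of $\cD\cap\cQ$ with $\varsigma<\varsigma_0$ lies in one of the sets
\[
\{|\Psi(\cdot/L)|\le Cb\Lambda/L,\ \varsigma\le2\varsigma_0\},\qquad
\{|\Psi(\cdot/L)|\le3\Lambda^3/L,\ \varsigma\le2L^{-\kappa/2}\}.
\]
If $\varsigma(y)\le s$, then some row of $\nabla\Psi$ is within $\sqrt n\,s$ of the span of the others. This has probability at most $Cs$. Since $\Psi$ and $\nabla\Psi$ are independent at each point, the expected contribution of these simplices is at most
\[
Cb^{-n}L^d\Bigl[\Bigl(\frac{b\Lambda}L\Bigr)^n\varsigma_0+\Bigl(\frac{\Lambda^3}L\Bigr)^nL^{-\kappa/2}\Bigr]=o(L^{d-n}).
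\]
None of these bounds depends on $r$.
\end{proof}

\subsection{The freezing regime}\label{ss_freeze}

The bound~\eqref{dom} grows like $\e^r$, and is of no use beyond $r=2\Lambda$. For later times we use the monotonicity formula of Chen and Struwe \cite{CS}, in which the forcing is not amplified.

\begin{proof}[Proof of Theorem~\ref{t_freeze}]
By tightness, we may work on $\Omega_0$ and assume that $|\nabla\Psi|\le M$ on $B(0,R+1)$ for a fixed $M$. Let $y_*=Lx$ with $|x|\le R$ and $|\Psi(x)|\ge\eta$. For $r_\delta\le r\le\Lambda$ the claim follows from~\eqref{far1} and~\eqref{far2}. So fix a time $r_*\in[\Lambda,T^2/(\log T)^2]$.

The field $\hw=w/\sqrt a$ satisfies $\partial_r\hw=J+\widehat f$, where
\[
J=\Delta\hw+a(1-|\hw|^2)\hw,\qquad|\widehat f|\le CL^{-2}\omega^3.
\]
The interior estimate gives $|\nabla\hw|\le C\omega^3$. Let $\mathcal V=\frac a4(1-|\hw|^2)^2$ and $\mathcal E=\frac12|\nabla\hw|^2+\mathcal V$. By Lemma~\ref{l_far}, on a ball of radius $cL$ around $y_*$ we have
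\begin{equation}\label{init}
\mathcal E(\Lambda,y)\le CL^{-2},\qquad\hw(\Lambda,y)=\frac{\Psi}{|\Psi|}(y/L)+o(1).
\end{equation}

Put $\tau=r_*+1-r$ and $\langle g\rangle=\int g(r,y)G_\tau(y-y_*)\dd y$. Let $X=-(y-y_*)/2\tau$ and $N=J+X\cdot\nabla\hw$. We integrate by parts, using the identity
\[
\partial_j\mathcal E=\sum_i\partial_i(\partial_i\hw\cdot\partial_j\hw)-J\cdot\partial_j\hw.
\]
This is justified because $\hw\in W^{2,1}_{p,\rm loc}$ with polynomial bounds. We obtain
\begin{align*}
\langle\partial_r\mathcal E\rangle&=-\langle N\cdot(J+\widehat f)\rangle+\frac{a'}a\langle\mathcal V\rangle,\\
\int\mathcal E\,\partial_rG_\tau=\langle X\cdot\nabla\mathcal E\rangle&=-\langle N\cdot(X\cdot\nabla\hw)\rangle+\frac1{2\tau}\langle|\nabla\hw|^2\rangle.
\end{align*}
Since $\tau a'/a\le1$, the function $\Phi(r)=\tau\langle\mathcal E\rangle$ therefore satisfies
\[
\Phi'=-\tau\langle|N|^2\rangle-\tau\langle N\cdot\widehat f\rangle-\Bigl(1-\frac{\tau a'}a\Bigr)\langle\mathcal V\rangle
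\le-\frac\tau2\langle|N|^2\rangle+\frac{C\tau}{L^4}.
\]
As $\tau\le CL^2/\Lambda^2$, the complement of the ball in~\eqref{init} has weight $\cO(\e^{-c\Lambda^2})$. Hence $\Phi(\Lambda)\le C\Lambda^{-2}$, and
\begin{equation}\label{diss}
\Phi(r_*)+\frac12\int_\Lambda^{r_*}\tau\langle|N|^2\rangle\dd r\le C\Lambda^{-2}.
\end{equation}

Another integration by parts gives $\frac{\mathrm d}{\mathrm dr}\langle\hw\rangle=\langle N+\widehat f\rangle$. We have $\int_\Lambda^{r_*}\mathrm dr/\tau\le2\Lambda$. By~\eqref{diss} and the Cauchy--Schwarz inequality, $\langle\hw\rangle$ varies by $\cO(\Lambda^{-1/2})$ over $[\Lambda,r_*]$. At time $\Lambda$ it equals $\Psi(x)/|\Psi(x)|+o(1)$, by~\eqref{init}. At time $r_*$ we have $\tau=1$, and the Poincar\'e inequality for $G_1$ gives $\langle|\hw-\langle\hw\rangle|^2\rangle\le C\Lambda^{-2}$. Since $\nabla\hw$ is bounded near $y_*$, it follows that $\hw(r_*,y_*)=\langle\hw\rangle+o(1)$. Finally, $u/\sqrt t=\hw+z/\sqrt a$.
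\end{proof}

\section{One-dimensional case}\label{s_one}

We now assume that $d=n=1$ and $\lambda=h=0$. We shall protect a positive domain by a subsolution made of a kink and an antikink, both driven by the same noise as $u$. Put
\[
t_2=T+\frac{3\Lambda}{2T},\qquad t_3=\e^{1/\sqrt\delta},\qquad\ell=\frac{\Lambda^2}{\sqrt T},\qquad Q(y)=\tanh(y/\sqrt2).
\]
Note that $\e^{-c\ell\sqrt t}=\cO(t^{-\infty})$ uniformly for $t\ge T$.

\subsection{The random motion of a single kink}

Let $u^+$ solve, on $\R$,
\begin{equation}\label{front}
\mathrm du^+=\bigl[\partial_x^2u^++tu^+-(u^+)^3-t^{-1}\bigr]\dd t+\delta1_{[-\ell,\ell]}\dd W_t,
\end{equation}
with $u^+(t_2,x)=\sqrt{t_2}\,[Q(\sqrt{t_2}(x+\ell/2))-1/\Lambda]$. The small bias $t^{-1}$ will later absorb gluing errors.

Let $\cL=\partial_y^2+1-3Q^2$ and $\Pi g=\int gQ'/\int(Q')^2$. Then $\cL Q'=0$ and $\Pi\e^{r\cL}=\Pi$. We use the classical stability estimate \cite[Section~5.4]{He}: for bounded continuous $g$,
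\begin{equation}\label{gap}
\|\e^{r\cL}g-(\Pi g)Q'\|_\infty\le C\e^{-cr}\|g\|_\infty.
\end{equation}
Following a kink by projecting on $Q'$ goes back, in the autonomous stochastic case, to \cite{BDP,Fu}. We partition time as in \cite{BG1}.

\begin{prop}\label{p_front}
With probability $1-\cO(T^{-\infty})$, for all $t\in[t_2,t_3]$ we have $|u^+|\le2\sqrt t$ and
\[
u^+\le-\tfrac9{10}\sqrt t\quad\text{for }x\le-\tfrac45\ell,\qquad\qquad
u^+\ge\tfrac9{10}\sqrt t\quad\text{for }x\ge-\tfrac15\ell.
\]
\end{prop}
\begin{proof}
1. Fix $S$ with $C\e^{-cS}\le1/4$ in~\eqref{gap}. Let $s_0=t_2$ and $s_{j+1}=s_j+S/s_j$. We define centres $X_j$ inductively, with $X_0=-\ell/2$, so that $X_j$ depends only on the noise up to time $s_j$. Put
\[
p_j(r,y)=s_j^{-1/2}u^+\bigl(s_j+r/s_j,\,X_j+y/\sqrt{s_j}\bigr),\qquad g_j=p_j(0)-Q.
\]
For $0\le r\le S$, $p_j$ has drift $\partial_y^2p_j+(1+r/s_j^2)p_j-p_j^3+\cO(s_j^{-2})$. It is driven by white noise of intensity $\delta_j=\delta s_j^{-3/4}$, restricted to an interval of length at most $\sqrt{s_j}$.

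Let $\delta_jY_j$ be the stochastic convolution of this noise with $\e^{r\cL}$. Given the past, $Y_j$ is a centred Gaussian field. It is bounded by $\log s_j$ on $[0,S]\times\R$, except with probability $C\sqrt{s_j}\,\e^{-c\log^2s_j}$. These probabilities sum to $\cO(T^{-\infty})$, and we discard the corresponding events.

2. Let $\theta_j=\delta_j^2\log^2s_j+s_j^{-2}$. If $\|g_j\|_\infty$ is small, Gronwall's inequality gives, uniformly on $[0,S]\times\R$,
\begin{equation}\label{block}
p_j(r)=Q+\e^{r\cL}g_j+\delta_jY_j(r)+\cO(\|g_j\|_\infty^2+\theta_j).
\end{equation}
We set $\eta_j=\Pi g_j+\delta_j\Pi Y_j(S)$ and $X_{j+1}=X_j-\eta_j/\sqrt{s_j}$. Then $p_j(S)=Q(\cdot+\eta_j)+\tilde g$, where
\[
\tilde g=\bigl[\e^{S\cL}g_j-(\Pi g_j)Q'\bigr]+\delta_j\bigl[Y_j(S)-(\Pi Y_j(S))Q'\bigr]+\cO(\|g_j\|_\infty^2+\theta_j).
\]
Both brackets are annihilated by $\Pi$. To pass from $p_j(S)$ to $p_{j+1}(0)$, we translate by $\eta_j$ and rescale by a factor $1+\cO(s_j^{-2})$. Thus $\Pi g_{j+1}=\Pi\tilde g+\cO(|\eta_j|\,\|\tilde g\|_\infty+s_j^{-2})$, and we obtain
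\[
\|g_{j+1}\|_\infty\le\tfrac12\|g_j\|_\infty+C\sqrt{\theta_j},\qquad
|\Pi g_{j+1}|\le C(\|g_j\|_\infty^2+\theta_j).
\]
Since $\|g_0\|_\infty=1/\Lambda$ and $\theta_{j+1}/\theta_j=1+o(1)$, induction gives $\|g_j\|_\infty\le2^{-j}/\Lambda+C\sqrt{\theta_j}$. In particular $p_j=Q+o(1)$ uniformly, by~\eqref{block}.

3. It remains to bound the displacement. Near time $t$ there are about $t/S$ intervals per unit time. Hence
\[
\sum_{s_j\le t_3}\frac{|\Pi g_j|}{\sqrt{s_j}}
\le\frac C{\sqrt T}+C\int_T^{t_3}\Bigl(\frac{\delta^2\log^2t}{t}+\frac1{t^{3/2}}\Bigr)\dd t
\le\frac C{\sqrt T}+C\sqrt\delta=o(\ell).
\]
The terms $\delta_j\Pi Y_j(S)/\sqrt{s_j}$ are martingale increments, of total variance at most $C\sum_j\delta_j^2/s_j\le C\delta^2$. By Doob's inequality, their partial sums stay below $\sqrt\delta$ with probability $1-\cO(\delta)$. So $X_j=-\ell/2+o(\ell)$ whenever $s_j\le t_3$. As $\ell\sqrt{s_j}\ge\Lambda^2$, the claim follows.
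\end{proof}

\subsection{Survival of the domains}

\begin{proof}[Proof of Theorem~\ref{t_final}]
1. By stationarity, take $x=0$. We have $\fP\{|\Psi(0)|<3\Lambda^3/L\}\le C\Lambda^3/L$. By symmetry we may thus assume that $\Omega_0$ occurs and that $\Psi(0)\ge3\Lambda^3/L$. Then Lemma~\ref{l_far} applies at every $|y_*|\le\Lambda^2$, with $M=\Lambda$ and $\kappa=1/2$. It shows that $u(t,0)>0$ on $[T,t_2]$, and that
\begin{equation}\label{start}
u(t_2,x)\ge\sqrt{t_2}\,(1-1/\Lambda)\qquad\text{for }|x|\le\ell.
\end{equation}

By~\eqref{Z}, with probability $1-\cO(T^{-\infty})$ we have $|Z(t,x)|\le t\sqrt{1+x^2}$ for all $t\ge T$ and all $x$. In~\eqref{kato} with $u_1=u$ and $u_2=Z$, the function $5t\sqrt{1+x^2}$ is then a supersolution. It dominates $|u-Z|$ at time $t_2$, by~\eqref{g3}. Therefore
\begin{equation}\label{ends}
|u(t,\pm\ell)|\le t^2\qquad\text{for all }t\ge t_2.
\end{equation}

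2. Let $u^-$ solve~\eqref{front} with the same noise and with $u^-(t_2,x)=u^+(t_2,-x)$. We may assume that the conclusion of Proposition~\ref{p_front} holds for $u^+$, and its mirror image for $u^-$. For $0<k\le\ell$, the function
\[
B_k(t,x)=t^2\,\frac{\cosh(x\sqrt t)}{\cosh(k\sqrt t)}
\]
satisfies $\partial_tB_k\ge\partial_x^2B_k-\frac54tB_k$. Note also that $u\mapsto tu-u^3$ has derivative at most $-\frac54t$ for $|u|\ge\frac9{10}\sqrt t$.

The noise cancels in $u^+-u^-$. On $|x|\le\ell/5$ both functions are at least $\frac9{10}\sqrt t$. Their difference is bounded by $B_{\ell/5}$ at the endpoints, and also at time $t_2$, since $1-Q(y)\le2\e^{-\sqrt2y}$. Hence $|u^+-u^-|\le B_{\ell/5}$ on this interval. By the local gradient estimate, $u^+-u^-$ and its $x$-derivative are $\cO(t^{-\infty})$ for $|x|\le\ell/10$.

3. Let $\varphi$ be a smooth function of $x/\ell$ with values in $[0,1]$, equal to $1$ for $x\le-\ell/10$ and to $0$ for $x\ge\ell/10$. By Step~2, $\bar u=\varphi u^++(1-\varphi)u^-$ solves~\eqref{front} up to an error $\cO(t^{-\infty})$ in the drift.

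We claim that $\bar u-B_\ell$ is a subsolution of~\eqref{SPDE} on $[-\ell,\ell]$. For $|x|\ge4\ell/5$ we have $\bar u\le-\frac9{10}\sqrt t$, so the claim follows from the inequality for $B_\ell$. For $|x|\le4\ell/5$, all terms involving $B_\ell$ are $\cO(t^{-\infty})$. Together with the gluing error, they are dominated by the bias $-t^{-1}$.

By~\eqref{start} and~\eqref{ends}, we have $\bar u-B_\ell\le u$ at time $t_2$ and at $x=\pm\ell$. The noise cancels in the difference, so the maximum principle applies pathwise. It gives $u(t,0)\ge\frac9{10}\sqrt t-B_\ell(t,0)>0$ for $t_2\le t\le t_3$. This proves~\eqref{sign}.

4. A cell of the grid has length $b/\sqrt T=\xi b/L$ and contains at most two points of $\cD_b(t)$. By~\eqref{sign}, their mean number is
\[
\fP\{\Psi(0)\Psi(b/L)<0\}+\cO(\Lambda^3/L).
\]
By~\eqref{cov}, the correlation of $\Psi(0)$ and $\Psi(b/L)$ is $1-(\frac12+o(1))(b/L)^2$. The probability above is the arccosine of this correlation divided by $\pi$, that is, $(1+o(1))b/(\pi L)$. Since $b\gg\Lambda^3$, dividing by the length of the cell gives $\rho_b(t)=(1+o(1))/(\pi\xi)$.
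\end{proof}

\end{document}
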